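\documentclass[12pt]{article}
\usepackage[bottom]{footmisc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}

\title{On the Instanton Corrections to the $A_\infty$-Category of a Holomorphic Moment Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hyperK\"ahler manifold with a tri-Hamiltonian circle action defines a Landau-Ginzburg model for each point of its sphere of complex structures. It has been argued that the $A_\infty$-categories of these models never receive instanton corrections. We prove that outside a countable set of complex structures there are no non-trivial $\zeta$-instantons at all, rigid or not, and we show that exceptions do occur. For Gibbons-Hawking spaces with coplanar centres in general position we find every $\zeta$-instanton with fan boundary conditions. In the complex structure normal to the plane, the moduli space of a convex $n$-gon of vacua is $\R^{n-1}\times S^1$ if the polygon encloses no centre, and is empty otherwise. These instantons are unobstructed, and the trivalent ones correct the category as soon as there are three centres.
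\end{abstract}

\paragraph{} In the formalism of Gaiotto, Moore and Witten \cite{GMW}, the $A_\infty$-category of a massive Landau-Ginzburg model is assembled from two kinds of classical solution. Solitons, which join two vacua, generate the morphism spaces. Junctions of solitons, known as $\zeta$-instantons, correct the differential and the compositions. Solitons solve an ordinary differential equation and can often be listed. Instantons solve a non-linear elliptic system on the plane, and their counts are usually inferred from algebraic consistency.\footnote{For these junctions in Wess-Zumino models see \cite{GibT,CHT}, and \cite{OINS} for an exact solution. Their role in wall-crossing is explained in \cite{KM}.}

\paragraph{} One can hope to do better when the target $M$ is hyperK\"ahler and the superpotential is the holomorphic moment map of a circle action. There is one such model for each complex structure $v\in S^2$. Khan \cite{Khan} showed that a soliton projects to a straight segment orthogonal to $v$ under the moment map $\vec\mu:M\to\R^3$, so that the category is semi-simple for $v$ off a union of great circles. He also argued that there are no instanton corrections for any $v$, because the circle action gives every instanton an additional zero mode.\footnote{For conical hypertoric varieties, whose critical values are collinear, C\^ot\'e, Gammage and Hilburn \cite{CGH} have since identified a partially wrapped version of the category with category $\mathcal O$, by sheaf-theoretic methods.}

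\paragraph{} This note sharpens and corrects the second statement. Theorem 1 shows, in every dimension, that for all but countably many $v$ there are no non-trivial instantons of any kind. Theorem 2 classifies the instantons of Gibbons-Hawking spaces with coplanar centres, for fans of every valence and with no symmetry assumed of the solution. Among the complex structures with critical values in general position, exactly two admit non-trivial instantons, and in these two the category \emph{is} corrected.\footnote{Intersecting walls in hyperK\"ahler models were found in \cite{GTT,Eto}. Those solutions use two commuting Killing fields, or equivalently complex masses, whereas here there is only one.} The two theorems are statements about the instanton equation and are proved as such. Their consequence for the category is then drawn using the counting rules of \cite{GMW}.

\paragraph{} We first fix conventions. Let $(M,g,I_1,I_2,I_3)$ be hyperK\"ahler, with $\omega_a=g(I_a\cdot,\cdot)$. Let $V$ generate a circle action that preserves this structure and has a moment map, $\nabla\mu_a=I_aV$. We assume that there are finitely many fixed points, and call them vacua. Given $v$, rotate the triple so that $v$ is the third axis, and put $W=\mu_1+\ii\mu_2$ and $h=\mu_3$. We identify a vector $(x_1,x_2)$ with $x_1+\ii x_2$, but take
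\[
z=x_1-\ii x_2,\qquad 2\dbar=\del_1-\ii\del_2
\]
as the complex structure on spacetime. After a rotation and rescaling of the plane, which absorb $\zeta$, the instanton equation for $\phi:\R^2\to M$ is
\begin{equation}\label{inst}
\del_1\phi-I_3\del_2\phi=\nabla\mu_1,\qquad\text{equivalently}\qquad I_1\del_1\phi+I_2\del_2\phi+V=0 .
\end{equation}
For a unit vector $e\in\R^2\subset\R^3$, the map $\gamma(e\cdot x)$ solves \eqref{inst} precisely when $\gamma'=\nabla(e\cdot\vec\mu)$. A soliton is such a flow line joining two vacua. The vectors $\nabla\mu_a$ are orthogonal and of equal length, so the components of $\vec\mu$ orthogonal to $e$ are constant along a soliton. This is the lemma of \cite{Khan}.

\paragraph{} Let $\phi_1,\dots,\phi_n$, with $n\geq2$, be vacua whose critical values $w_k=W(\phi_k)$ are the vertices, in counterclockwise order, of a convex polygon $P$. For $n=2$ this is a segment. Let $e_k$ be the unit vector along $w_{k+1}-w_k$. The $k$th \emph{wall} is the ray from the origin in the outward normal direction $-\ii e_k$. The union $\Gamma$ of the walls cuts the plane into sectors $\{e_k\cdot x\leq0\leq e_{k-1}\cdot x\}$, one for each vacuum. By an \emph{instanton} with polygon $P$ we mean a solution of \eqref{inst} for which there are solitons $\gamma_k$ from $\phi_k$ to $\phi_{k+1}$ such that
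\begin{equation}\label{fan}
\dist\big(\phi(x),\gamma_k(e_k\cdot x)\big)\to0
\end{equation}
as $x\to\infty$ through points whose nearest wall is the $k$th. These are the fan boundary conditions of \cite[Appendix E]{GMW}, with the convergence taken to be uniform. An instanton is \emph{trivial} if $n=2$ and $\phi=\gamma_1(e_1\cdot x)$.

\paragraph{} When working in the $k$th sector we write
\[
m_+=e_k,\qquad m_-=-e_{k-1},\qquad E=e^{m_+\cdot x}+e^{m_-\cdot x},\qquad \Omega_L=\{m_\pm\cdot x\leq-L\}.
\]
Thus $m_\pm$ point from $w_k$ along the two adjacent edges, and $E$ is comparable to $e^{-\dist(x,\Gamma)}$ in the sector.

\paragraph{Lemma 1} Let $\kappa>0$ be smaller than the absolute value of every weight of the circle action at $\phi_k$. Then an instanton satisfies $\dist(\phi,\phi_k)+|\dd\phi|\leq CE^\kappa$ in the $k$th sector.

\begin{proof}
Apply $I_1\nabla_1+I_2\nabla_2$ to the second form of \eqref{inst}. Since $\nabla V$ commutes with the $I_a$, we get
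\[
\nabla_1\del_1\phi+\nabla_2\del_2\phi=-\nabla_VV=\tfrac12\nabla|V|^2 .
\]
By \eqref{fan}, $d=\dist(\phi,\phi_k)$ is uniformly small on $\Omega_L$ for large $L$. The distance from $\phi_k$ is convex near $\phi_k$, so $\Delta d\geq\kappa^2d$ at the points of $\Omega_L$ where $d>0$. Choose $C$ so that, for all $\delta>0$, the function
\[
B=C\big(e^{\kappa m_+\cdot x}+e^{\kappa m_-\cdot x}\big)+\delta(\cosh\kappa x_1+\cosh\kappa x_2)
\]
exceeds $d$ on $\del\Omega_L$. As $\Delta B=\kappa^2B$ and $B\to\infty$, the maximum principle gives $d\leq B$, and we let $\delta\to0$. In a holomorphic chart, \eqref{inst} expresses $\dbar\phi$ as a smooth function of $\phi$ that vanishes at the vacua. Interior estimates and \eqref{fan} therefore show that $\dd\phi$ is bounded on the plane, and that $|\dd\phi(x)|\leq C\sup_{|x'-x|\leq1}d(x')$ on $\Omega_{L+1}$.
\end{proof}

\paragraph{Theorem 1} There is a countable set $Z\subset S^2$ such that every instanton is trivial for $v\notin Z$. Instantons with $n\geq3$ can occur for only finitely many $v$.\footnote{The period argument for $n=2$ is adapted from the work of Solomon and Verbitsky \cite{SV} on holomorphic curves with boundary on holomorphic Lagrangians.}

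\begin{proof}
Since $h$ is constant along solitons, the points $\vec\mu(\phi_k)$ lie in a plane orthogonal to $v$. If $n\geq3$ they span that plane, which leaves finitely many possibilities for $v$.

Let $n=2$. Rotate so that $e_1=(1,0)$, and normalize $\mu_2$ and $h$ to vanish at both vacua. Then $\phi(\cdot,x_2)$ tends to flow lines $\gamma^\pm$ of $\nabla\mu_1$ as $x_2\to\pm\infty$. From $\del_1\phi=I_3\del_2\phi+I_1V$ we find
\[
\omega_2(\del_1\phi,\del_2\phi)=-\del_2h,\qquad \omega_3(\del_1\phi,\del_2\phi)=\del_2\mu_2-|\del_2\phi|^2 .
\]
Integrate over $|x_2|\leq T$ and let $T\to\infty$. The boundary terms tend to zero by Lemma 1 and dominated convergence. Joining the sides of the strip to $\gamma^\pm$ by short geodesics, we obtain a two-chain bounded by $\gamma^--\gamma^+$ whose periods are
\begin{equation}\label{period}
\int\omega_2=0,\qquad\int\omega_3=-\mathcal E,\qquad\text{where } \mathcal E=\int_{\R^2}|\del_2\phi|^2 .
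\end{equation}
In other words, the projection of $\int\vec\omega$ orthogonal to $\vec\mu(\phi_2)-\vec\mu(\phi_1)$ equals $-\mathcal Ev$. For a non-trivial instanton this vector determines $v$. It is therefore enough to show that it takes countably many values.

The set of solitons from $\phi_1$ to $\phi_2$ is the same for all $v$ orthogonal to $\vec\mu(\phi_2)-\vec\mu(\phi_1)$. It is the intersection of an unstable and a stable manifold of the $I_1$-holomorphic vector field $I_1V$, hence a complex analytic set. It has countably many components, each connected by piecewise smooth arcs. Along such an arc $\gamma_r$ we have $\omega_2(\gamma_r',\del_r\gamma_r)=-\del_rh=0$ and $\omega_3(\gamma_r',\del_r\gamma_r)=\del_r\mu_2=0$. So the periods \eqref{period} are determined by the components containing $\gamma^\pm$, up to periods of the countable group $H_2(M;\mathbb Z)$.
\end{proof}

\paragraph{} To see what happens on $Z$, we turn to the Gibbons-Hawking spaces \cite{GH}. Take $N\geq3$ distinct centres $p_1,\dots,p_N$ in the plane $\Pi=\C\times\{0\}\subset\R^3$, no three of them collinear, and set
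\[
g=U\,\dd\vec\mu\cdot\dd\vec\mu+U^{-1}\theta^2,\qquad U=A+\sum_j\frac1{2r_j},\qquad r_j=|\vec\mu-p_j|,
\]
where $A\geq0$ and $\dd\theta=-{*\dd U}$. The vacua are the points over the centres, and their weights are $\pm1$. The critical values are in general position exactly when $v\notin\Pi$. We write $F=|V|^2=1/U$, and $F_0$ for the restriction of $F$ to $\Pi$. Then
\begin{equation}\label{F0}
|\nabla F_0|\leq2,\qquad F_0(w)=2|w-p_j|+O(|w-p_j|^2)\quad\text{near }p_j .
\end{equation}
In the complex structure $I_3$ normal to $\Pi$, the space $M$ is the surface \cite{Hitchin,LeBrun}
\begin{equation}\label{XY}
XY=\prod_j(W-p_j),\qquad |X|^2=e^{2Ah}\prod_j(r_j+h),\qquad|Y|^2=e^{-2Ah}\prod_j(r_j-h).
\end{equation}
Let $q(W)$ denote a branch of $\prod_j(W-p_j)^{1/2}$. The solitons between two centres, which are the kinks of \cite{AT}, are the horizontal lifts of the segment joining them:
\[
W'=F_0(W)\,e,\qquad X=e^{\ii\alpha}q(W),\qquad Y=e^{-\ii\alpha}q(W).
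\]
Up to translation they form a circle, parametrized by the \emph{phase} $\alpha\in\R/2\pi\mathbb Z$.

\paragraph{Theorem 2} Let $M$ be as above, and let $v\notin\Pi$.
\begin{enumerate}
\item[(a)] Every instanton with $n=2$ is trivial. Unless $v$ is normal to $\Pi$, there are no instantons with $n\geq3$.
\item[(b)] Let $v$ be normal to $\Pi$ and let $n\geq3$. If $P$ has a centre in its interior, there are no instantons with polygon $P$. Otherwise they are in bijection with pairs $(c,\alpha)\in\big(\R^n/\R(1,\dots,1)\big)\times S^1$, and are given by
\begin{equation}\label{lift}
W=\del_1u+\ii\del_2u,\qquad X=e^{\ii\alpha}q(W),\qquad Y=e^{-\ii\alpha}q(W).
\end{equation}
Here $q$ is a fixed branch on $P$, and $u$ is the unique solution of
\begin{equation}\label{scalar}
\Delta u=F_0(\nabla u)
\end{equation}
for which $u-\max_k(w_k\cdot x+c_k)$ is bounded and tends to zero as $\dist(x,\Gamma)\to\infty$. All $n$ asymptotic solitons have phase $\alpha$.
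\item[(c)] The instantons in (b) are unobstructed: neither the linearization of \eqref{inst} nor its formal adjoint has a non-zero $L^2$ solution.
\end{enumerate}

\paragraph{} The proof takes four more lemmas.\footnote{The closest geometric precedent is the construction by Esfahani and Li \cite{EL} of $U(1)$-invariant special Lagrangians in $M\times\C$ from a convex polygon of centres, with uniqueness proved in \cite{BEL}. Their problem reduces to a real Monge-Amp\`ere equation, and also has an $(n-1)$-parameter family of solutions. A scalar potential is used in \cite{triple} to classify the entire solutions of a planar first-order system with three vacua.} The first two solve \eqref{scalar}. The last two show that every instanton has the form \eqref{lift}. We will repeatedly meet functions $\eta\in W^{2,p}_{\rm loc}$, $p>2$, satisfying
\begin{equation}\label{drift}
|\Delta\eta|\leq2|\nabla\eta| .
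\end{equation}
By \eqref{F0}, the difference of two solutions of \eqref{scalar} is one. Such an $\eta$ solves a linear equation $\Delta\eta=B\cdot\nabla\eta$ with $|B|\leq2$. It therefore obeys the strong maximum principle, as well as Harnack and interior $W^{2,p}$ estimates with uniform constants \cite[Chapters 8 and 9]{GT}.

\paragraph{Lemma 2} Let $\Gamma'$ be $\Gamma$ or a line. A bounded solution of \eqref{drift} on $\R^2$ that tends to zero as $\dist(x,\Gamma')\to\infty$ vanishes identically.

\begin{proof}
Suppose $K=\sup\eta>0$. There is a radius $R$ such that every disc of radius $R$ contains a point where $\eta<K/2$. Harnack's inequality for $K-\eta$ then bounds $K-\eta$ below by a positive constant on the whole plane, contradicting the definition of $K$. The same argument applies to $-\eta$.
\end{proof}

\paragraph{Lemma 3} Suppose $n\geq3$ and $P$ has no interior centre. For each $c\in\R^n$ there is exactly one solution $u$ of \eqref{scalar} with the asymptotics of Theorem 2(b). It is smooth, $\nabla u$ takes values in the interior of $P$, and \eqref{lift} is an instanton for every $\alpha$.

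\begin{proof}
Uniqueness follows from Lemma 2. For existence, note that each $\ell_k=w_k\cdot x+c_k$ solves \eqref{scalar}, because $F_0(w_k)=0$. As an upper barrier we take\footnote{Barriers of this form are used for forced mean curvature motion in \cite{MRR}.}
\[
\bar u=\lambda^{-1}\log\sum_je^{\lambda\ell_j}.
\]
Put $\pi_j=e^{\lambda(\ell_j-\bar u)}$, so that $\sum\pi_j=1$ and $\nabla\bar u=\sum\pi_jw_j\in P$. For every $k$,
\[
\Delta\bar u=\lambda\sum_j\pi_j|w_j-\nabla\bar u|^2\leq\lambda\sum_j\pi_j|w_j-w_k|^2\leq C\lambda(1-\pi_k)\leq C'\lambda|\nabla\bar u-w_k| .
\]
The last step holds because some linear function is positive on all $w_j-w_k$ with $j\neq k$. The only centres in $P$ are its vertices, so on $P$ the function $F_0(w)$ is at least a positive multiple of $\min_k|w-w_k|$. Hence $\Delta\bar u\leq F_0(\nabla\bar u)$ for small $\lambda>0$.

Solve \eqref{scalar} on the disc of radius $R$ with boundary values $\bar u$. This is possible by the Leray-Schauder theorem: a solution of $\Delta u=tF_0(\nabla u)$ with $0\leq t\leq1$ satisfies $\Delta u-B\cdot\nabla u=tF_0(0)$ with $|B|\leq2$, which gives an a priori $W^{2,p}$ bound. By comparison, the solution lies between $\max_k\ell_k$ and $\bar u$. A subsequence converges as $R\to\infty$ to an entire solution $u$ with the same bounds. It has the required asymptotics because $\bar u$ does.

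Interior estimates for $u-\ell_k$ show that $\nabla u\to w_k$ in the $k$th sector as $\dist(x,\Gamma)\to\infty$. To treat the $k$th wall, let $u_k=\ell_k+g_k(e_k\cdot x)$, where $g_k''=F_0(w_k+g_k'e_k)$ and $g_k'$ increases from $0$ to $|w_{k+1}-w_k|$. Then $u_k$ solves \eqref{scalar}, and $\nabla u_k$ is the $W$-component of a soliton. Both limits of $g_k'$ are approached exponentially. We can therefore fix the two constants of integration so that $u_k-\max(\ell_k,\ell_{k+1})\to0$ as $|e_k\cdot x|\to\infty$. Any sequence of translates of $u-u_k$ going to infinity along the wall has a subsequence converging in $C^1_{\rm loc}$. The limit satisfies the hypotheses of Lemma 2 with $\Gamma'$ a line, so it is zero. Thus $\nabla u$ satisfies \eqref{fan} in the $W$-plane.

Since $F_0$ is Lipschitz, $u\in W^{3,p}_{\rm loc}$, and $e\cdot\nabla u$ satisfies \eqref{drift} for every unit vector $e$. This function is not constant, and its limiting values at infinity are at most $\max_{w\in P}e\cdot w$. By the strong maximum principle it is everywhere strictly smaller than that. So $\nabla u$ lies in the interior of $P$. There $F_0$ is smooth, and hence so is $u$.

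Finally, \eqref{scalar} says that $2\dbar W=F_0(W)$, which is the $W$-component of \eqref{inst}. The map \eqref{lift} lies in a complex curve on which $W$ is a coordinate, and $\nabla\mu_1$ is tangent to this curve by \eqref{xi} below. So \eqref{lift} solves \eqref{inst}. It satisfies \eqref{fan} because $q$ is continuous on $P$.
\end{proof}

\paragraph{} For the converse we need the remaining component of \eqref{inst}. Where $XY\neq0$, use the holomorphic coordinates $W$ and
\[
\xi=\tfrac12\log(X/Y)=f+\ii\tau,\qquad f=Ah+\tfrac12\sum_j\arsinh\frac h{|W-p_j|}.
\]
Since $I_3\nabla\mu_1=\nabla\mu_2$, we have
\begin{equation}\label{xi}
\dd W(\nabla\mu_1)=F,\qquad\dd\xi(\nabla\mu_1)=F\,(\del_{\mu_1}f-\ii\,\del_{\mu_2}f),
\end{equation}
and the second expression vanishes at $h=0$. Define $b=-F\nabla_Wf/f$, where $\nabla_W$ is the gradient in $(\mu_1,\mu_2)$ at fixed $h$. It is smooth across $h=0$, where it equals $\nabla F_0$. Pulled back to spacetime, \eqref{inst} becomes
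\begin{equation}\label{system}
2\dbar W=F,\qquad\nabla f+fb=(-\del_2\tau,\del_1\tau).
\end{equation}
Put $\mathcal L=\Delta-b\cdot\nabla$. The second equation implies, for every function $G$ on spacetime and every constant $\alpha$, that
\begin{equation}\label{green}
\dd\big(f\,{*\dd G}-(\tau-\alpha)\,\dd G\big)=f\,\mathcal LG\;\dd x_1\wedge\dd x_2 .
\end{equation}

\paragraph{} We also need the precise form of an instanton deep inside a sector. Let $n\geq3$, and let $\vartheta\in(0,\pi)$ be the interior angle of $P$ at $p=w_k$. Near this corner write $q=Q(W)(W-p)^{1/2}$, with $Q$ holomorphic and non-zero at $p$, and with the square root continuous on the corner. Put $\nu_\pm=m_\pm^{1/2}$, so that $\nu_-=e^{\ii\vartheta/2}\nu_+$, and let $m=\nu_+\nu_-$ be the unit bisector. Let $\alpha_+$ and $\alpha_-$ be the phases of $\gamma_k$ and $\gamma_{k-1}$ in this branch. We use the chart $\Phi=(\Phi_1,\Phi_2)=(X,Y)/Q$. In it $W-p=\Phi_1\Phi_2$, and by \eqref{XY} the metric at the origin is the standard one.

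\paragraph{Lemma 4} For every instanton there are $a_\pm>0$ such that, as $E\to0$,
\[
\Phi=\sum_\pm a_\pm\nu_\pm\,e^{m_\pm\cdot x}\,\big(e^{\ii\alpha_\pm},e^{-\ii\alpha_\pm}\big)+o(E).
\]

\begin{proof}
In this chart \eqref{inst} reads $2\dbar\Phi=(\bar\Phi_2,\bar\Phi_1)+O(|\Phi|^2)$, with a smooth remainder. Differentiating, and using Lemma 1 with $\kappa=3/4$, gives $|(\Delta-1)\Phi|\leq CE^{3/2}$ on $\Omega_L$ for large $L$.

Along a soliton leaving $p$, the distance $\rho=|W-p|$ obeys $\rho'=2\rho+O(\rho^2)$. So $\gamma_k(y)$ and $\gamma_{k-1}(-y)$ have the form $a_\pm\nu_\pm e^y(e^{\ii\alpha_\pm},e^{-\ii\alpha_\pm})+O(e^{3y})$ as $y\to-\infty$, which defines $a_\pm>0$. Let $\Psi$ be the difference between $\Phi$ and the sum in the statement. By \eqref{fan}, $|\Psi|\leq Ce^{-3L}$ on $\del\Omega_L$ outside a compact set, with $C$ independent of $L$. Consider
\[
B=C_2e^{-L/2}E-C_1\sum_\pm e^{\frac32m_\pm\cdot x}+C_Le^{m\cdot x}+\delta(\cosh x_1+\cosh x_2).
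\]
All terms but the second are annihilated by $\Delta-1$. Choose $C_1$ so that $(\Delta-1)B\leq-|(\Delta-1)\Psi|$. Then choose $C_2$ so that the first two terms together exceed $Ce^{-3L}$ on $\del\Omega_L$. Neither choice depends on $L$. Finally choose $C_L$ so that $B\geq|\Psi|$ on all of $\del\Omega_L$.

Apply the maximum principle to the component of $\Psi$ along each real unit vector, and let $\delta\to0$. This gives $|\Psi|\leq C_2e^{-L/2}E+C_Le^{m\cdot x}$ on $\Omega_L$. Now $m=(m_++m_-)/(2\cos\frac\vartheta2)$, so $e^{m\cdot x}\leq E^{1/\cos(\vartheta/2)}=o(E)$. Since $L$ is arbitrary, $\Psi=o(E)$.
\end{proof}

\paragraph{} For real $t$, let $\Sigma_t$ be the zero set of the holomorphic function
\[
s_t=e^{-\ii t}X-e^{\ii t}Y .
\]
It is a smooth curve along which $\dd s_t\neq0$, and the union of these curves is $\{h=0\}$. The next lemma is the main step of the classification.

\paragraph{Lemma 5} Let $\phi$ be an instanton with $n\geq3$. Then $P$ has no interior centre, and the image of $\phi$ lies in a single curve $\Sigma_\alpha$.

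\begin{proof}
By \eqref{xi}, $\dd s_t(\nabla\mu_1)$ vanishes on $\Sigma_t$. On compact sets it is therefore bounded by a multiple of $|s_t|$, and so $|\dbar(s_t\circ\phi)|\leq C|s_t\circ\phi|$. By the similarity principle \cite{Vekua}, a function obeying this inequality is locally a holomorphic function times a continuous nowhere vanishing one. Unless it vanishes identically, its zeros are isolated and have positive index with respect to $z$. Since $z=x_1-\ii x_2$, the change in $\arg(s_t\circ\phi)$ around a counterclockwise circle in the $x$-plane is $-2\pi$ times the number of zeros enclosed.

We compute this change from the asymptotics. Continue $q$ once around $\del P$, passing just inside each vertex. Its argument increases by $\pi N_P$, where $N_P$ is the number of interior centres. Let $\alpha_1,\dots,\alpha_{n+1}$ be the phases of $\gamma_1,\dots,\gamma_n,\gamma_1$ with respect to the continued branch. Take $t$ such that every $\sin(\alpha_k-t)$ is non-zero, and let $\sigma(t)$ be the number of sign changes in this sequence.

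Fix $L$ large, and then take a very large circle. Where the circle crosses the $k$th wall, between two of the regions $\Omega_L$, the function $s_t\circ\phi$ is uniformly close to its value $2\ii\sin(\alpha_k-t)\,q(W)$ on the soliton. Inside $\Omega_L$, Lemma 4 gives
\[
s_t\circ\phi=2\ii Q(p)\sum_\pm a_\pm\sin(\alpha_\pm-t)\,\nu_\pm e^{m_\pm\cdot x}+o(E).
\]
The sum has modulus comparable to $E$, because $\nu_+$ and $\nu_-$ are linearly independent over $\R$. As the circle crosses the sector, the sum stays in the convex cone spanned by its two terms, and turns from the direction of the $-$ term to that of the $+$ term. If the two sines have the same sign it turns by $-\vartheta/2$, just as $q$ does. If they have opposite signs it turns by $\pi-\vartheta/2$. The errors can be made arbitrarily small, so the total change of argument is $\pi(N_P+\sigma(t))$. Therefore
\begin{equation}\label{count}
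N_P+\sigma(t)+2\,\#\{\text{zeros of }s_t\circ\phi\}=0 .
\end{equation}
All three terms are non-negative, so all three vanish. In particular $N_P=0$. Since $\sigma(t)=0$ for every admissible $t$, the phases share a common value $\alpha$ modulo $2\pi$. Moreover $\phi$ misses $\Sigma_t$ for every $t\notin\alpha+\pi\mathbb Z$.

Suppose that $s_\alpha\circ\phi$ is not identically zero. A zero of it would have positive index, and would persist for $t$ near $\alpha$. So $\phi$ misses every $\Sigma_t$, and $h\circ\phi$ never vanishes. Exchanging $X$ and $Y$ if necessary, we may assume $h\circ\phi>0$. We derive a contradiction inside a single sector.

Put $S=\sum_\pm a_\pm\nu_\pm e^{m_\pm\cdot x}$. By Lemma 4, as $E\to0$ we have $W-p=S^2(1+o(1))$ and, for a suitable branch, $\xi\to\ii\alpha$. In particular $f\to0$, which forces $h/|W-p|\to0$. The formulas for $f$ and $F$ then give
\[
b=2\,\frac{W-p}{|W-p|}+o(1)=\frac{2S^2}{|S|^2}+o(1).
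\]
The function
\[
H=\frac12\sum_\pm a_\pm^2e^{2m_\pm\cdot x}+\frac{a_+a_-}{\cos(\vartheta/2)}\,e^{(m_++m_-)\cdot x}
\]
satisfies $\nabla H=S^2$ and $\Delta H=2|S|^2$, so $\mathcal LH=o(E^2)$. Let $G=H^{1/2}$. Both $G$ and $|\nabla G|$ are comparable to $E$, and so for small $\epsilon>0$
\[
\mathcal LG=\frac{\mathcal LH}{2G}-\frac{|S|^4}{4G^3}<0\qquad\text{on }D=\{G<\epsilon\}.
\]
Integrate \eqref{green} over the bounded region $D\cap\{m\cdot x>-R\}$. As $f>0$, the integral of the right side is negative for large $R$, and decreases with $R$. On the left, the part of the boundary with $G=\epsilon$ contributes $\int f|\nabla G|\geq0$. On the part with $m\cdot x=-R$, the integral of $|\nabla G|$ is bounded independently of $R$, since $E$ is there a sum of two exponentials with fixed non-zero rates, each at most $C\epsilon$. Also $\xi\to\ii\alpha$ uniformly on this part as $R\to\infty$: this follows from Lemma 4 where $E$ is small, and from \eqref{fan} elsewhere. So its contribution tends to zero, which is the contradiction we wanted.
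\end{proof}

\begin{proof}[Proof of Theorem 2]
(a) The statement for $n\geq3$ follows as in Theorem 1. Let $n=2$. The solitons between two given centres form a connected set, so the periods \eqref{period} are those of a closed cycle. The group $H_2(M;\mathbb Z)$ is generated by the spheres over the segments $[p_i,p_j]$, on which $\vec\omega$ has periods $\pm2\pi(p_i-p_j)\in\Pi$. Since $\vec\mu(\phi_2)-\vec\mu(\phi_1)$ also lies in $\Pi$, we get $\mathcal Ev\in\Pi$. Hence $\mathcal E=0$.

(b) By Lemma 5, an instanton has $h=0$, and its polygon has no interior centre. The equation $2\dbar W=F_0(W)$ then says that $W=\nabla u$ for a solution $u$ of \eqref{scalar}, determined up to a constant. Integrating the bound of Lemma 1 along rays in the direction $-m$ gives $|u-w_k\cdot x-c_k|\leq CE^\kappa$ in the $k$th sector. The constant $c_k$ is the same for all these rays, because $\nabla u-w_k$ tends to zero between any two of them. So $u$ is the solution of Lemma 3. Over the interior of $P$, the curve $\Sigma_\alpha$ consists of the two sheets with phases $\alpha$ and $\alpha+\pi$, and thus $\phi$ has the form \eqref{lift}. Conversely, Lemma 3 gives an instanton for each $(c,\alpha)$, and $(c,\alpha)$ can be read off from it.

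(c) The linearization is $\mathcal D\psi=I_1\nabla_1\psi+I_2\nabla_2\psi+\nabla_\psi V$. As $\nabla V$ is skew and commutes with $I_3$, its formal adjoint is $I_3\mathcal DI_3$. So it suffices to consider an $L^2$ solution of $\mathcal D\psi=0$. By interior estimates, $\psi\to0$ at infinity. Its components $\dot W=\dd W(\psi)$ and $\dot\xi=\dd\xi(\psi)=\dot f+\ii\dot\tau$ satisfy $|\dot W|\leq|V||\psi|$ and $|\dot\xi|\leq|\psi|/|V|$.

Linearize \eqref{system} at $h=0$, where $b=\nabla F_0$. Since $F$ is even in $h$, the first equation gives $\dot W=\nabla\eta$ with $\mathcal L\eta=0$. The second equation, and with it \eqref{green}, holds for $(\dot f,\dot\tau)$. Take $G=\del_1u=\mu_1\circ\phi$, for which $\mathcal LG=0$ and $|\nabla G|\leq|V||\dd\phi|$. By \eqref{green} there is a function $\chi$ with $\dd\chi=\dot f\,{*\dd G}-\dot\tau\,\dd G$, and we compute
\[
|\nabla\chi|=|\dot\xi||\nabla G|,\qquad\Delta\chi=\dot f\,(b_1\del_2G-b_2\del_1G)-\dot\tau\,b\cdot\nabla G .
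\]
So both $\eta$ and $\chi$ satisfy \eqref{drift}, and their gradients are at most $|\psi|(|V|+|\dd\phi|)$. By Lemma 1, the integral of $|V|+|\dd\phi|$ over the circle $|x|=R$ is bounded in $R$. The oscillations of $\eta$ and $\chi$ on this circle therefore tend to zero, and both functions are constant by the maximum principle. Hence $\dot W=0$, and $\dot\xi=0$ on the non-empty open set where $\nabla G\neq0$. Since $|\dbar\dot\xi|\leq|\dot\xi|$, the similarity principle gives $\dot\xi=0$ everywhere.
\end{proof}

\paragraph{} We now return to the category. As in \cite{Khan}, quantizing the phase of a soliton gives the soliton space $R_{ij}=H^*(S^1)$, with basis $1,\varepsilon$, up to a shift in degree. The instanton counts are collected in the interior amplitude $\beta$ of \cite{GMW}. For solitons that come in families we use the usual Morse-Bott rule: $\beta(a_1,\dots,a_n)$ counts the instantons whose $k$th soliton lies on a generic cycle dual to $a_k$, and which are then isolated modulo translations. Inserting $\varepsilon$ fixes the phase of a soliton, while inserting $1$ leaves it free. We do not fix orientation signs, since nothing below depends on them.

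\paragraph{} A translation by $x_0$ acts by $c_k\mapsto c_k+w_k\cdot x_0$. So the moduli space of a polygon with no interior centre is $\R^{n-3}\times S^1$ modulo translations, and it maps onto the diagonal circle in the torus of phases. For $n\geq4$ no condition on the phases isolates a solution. For $n=3$, fixing one phase leaves exactly one solution, which is unobstructed. Fixing two or three phases generically leaves none. We obtain the following.

\paragraph{Corollary} Let $v$ be normal to $\Pi$. The interior amplitude is supported on the triangles of centres that enclose no other centre. On each of them it is non-zero, and is given on basis elements by
\[
\beta(a_1,a_2,a_3)=\pm\int_{S^1}a_1\wedge a_2\wedge a_3 .
\]

\paragraph{Remark} The zero mode $V$ of \cite{Khan} is indeed present: it is $\del/\del\alpha$. However, it does not decay along the walls, where it rotates the asymptotic solitons. It is thus the same collective coordinate that was quantized to produce $R_{ij}$, and one insertion of $\varepsilon$ absorbs it. This is why it does not make the amplitude vanish. The semi-simplicity result of \cite{Khan} is unaffected, as is the example $T^*\mathbb P^1$, which has only two vacua.

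\paragraph{} As an illustration, take three non-collinear centres, which are automatically coplanar. Number them in the order of their thimbles. The morphism spaces $\widehat R_{12}$ and $\widehat R_{23}$ are $R_{12}$ and $R_{23}$. There are two cases for $\widehat R_{13}$, according to the side of the segment $[p_1,p_3]$ on which $p_2$ lies \cite{GMW,KM}. In the first, $\widehat R_{13}=R_{13}$, and the composition $R_{12}\otimes R_{23}\to R_{13}$ is contraction with $\beta$. By the Corollary it is the cup product of $H^*(S^1)$, up to signs. Without instantons it would be zero. In the second,
\[
\widehat R_{13}=R_{13}\oplus(R_{12}\otimes R_{23}),
\]
composition is the inclusion of the second summand, and $\beta$ gives a differential from the first summand to the second:
\[
1\mapsto\pm\,\varepsilon\otimes1\pm1\otimes\varepsilon,\qquad\varepsilon\mapsto\pm\,\varepsilon\otimes\varepsilon .
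\]
The cohomology is two-dimensional, and the induced composition is again the cup product. Without instantons the cohomology would be six-dimensional.

\paragraph{} Seidel's formulation \cite{Seidel} provides an independent check. Here $W$ is the familiar conic fibration of the $A_2$ Milnor fibre \cite{KS}, with smooth fibre $\C^*$. Parallel transport preserves $h$, so all three vanishing cycles are the circle $|X|=|Y|$. The Floer cohomology of any two is $H^*(S^1)$, with the cup product as composition. This agrees with the corrected answer in both cases, and with the uncorrected answer in neither.

\paragraph{Remark} Corrections occur in every dimension $4d+4$. Take $M\times\mathbb H^d$, with the circle acting with weights $\pm1$ on the flat factor. The flat component of an instanton solves $\Delta\Phi=\Phi$ and tends to zero at infinity, so it vanishes. The solitons, the instantons and the amplitude are then those of $M$.

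\paragraph{} Altogether, the sphere of complex structures carries three kinds of behaviour. Off a finite union of great circles there are no solitons. On those circles there can be solitons, but apart from countably many points there are no non-trivial instantons. At a point normal to a triangle of critical values, where three of the circles meet, instantons can exist and change the category.

\paragraph{} Two questions are left open. We do not know whether the set $Z$ in Theorem 1 can always be taken to be finite. Nor have we classified the instantons when some centres lie off the plane of the polygon. In that case $\nabla\mu_1$ need not be tangent to the curves used in Lemma 5, and a different argument is required.

\end{document}
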